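# A short proof of the invariance of the universal U(1)-RCC invariant of links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rozansky's universal U(1)-RCC invariant of a link in a rational homology sphere is a graph-valued stationary phase integral of the Kontsevich integral over coadjoint orbits. We give a short proof that it is a topological invariant and that it determines the Lie algebra based invariants. The choices in its definition are removed by two explicit paths of integrands whose derivatives are divergences.

## 1. Introduction

### 1.1 Motivation

The U(1)-reducible connection contribution (U(1)-RCC) to the colored Jones polynomial is a stationary phase term of an integral over coadjoint orbits [R1]. In [R2] Rozansky carried out this integration on graphs, without a Lie algebra. His construction uses a Morse presentation of the link with a mark on each component. It also singles out a component $k$ whose orbit is not integrated. His main result [R2, §6.1] is that the integral does not depend on these choices, and that weight systems turn it into the Lie algebra based invariants.

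The original proof, the only one known to us, rests on a theory of graph diffeomorphisms [R2, §§4–5]. This includes an inverse function theorem, a multiplicative determinant, a change of variables formula and Fubini's theorem, with a regularization of degenerate partial integrals. The group action on an orbit is obtained by factoring Baker–Campbell–Hausdorff products into root and Cartan parts, and a composition law is proved for it. We show that none of this is needed.

### 1.2 Results

Sections 2 and 3 recall the definitions. In Section 4 we show that a gaussian integral is constant along a polynomial path of integrands whose derivative is a divergence. In Section 5 we write down the infinitesimal action on an orbit and find its divergence by taking one trace. Section 6 gives two paths, one changing $k$ and the other moving a mark.

The main results are Theorem 6.1 (invariance, both wheeled and unwheeled) and Theorem 6.4 (universality). They hold whenever the integral is defined. Like [R2], we quote from [R1] that this happens exactly when the Alexander polynomial is non-zero; our proofs do not use this fact. From [R2] we use definitions but no results.

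Several ideas are borrowed. Integration by parts for graphs and the reduction of isotopies to moves of marks come from [A2]. Differentiation of the graph integral in a parameter, and the observation that a moving mark contributes a divergence, come from [R2]. The deformation argument is a version of Moser's [Mo]; similar arguments for numerical Feynman expansions appear in [JF, Li]. The calculation of Section 5 is classical for Lie groups. The simplification comes from doing that calculation directly on graphs, and from the paths (6.2) and (6.3).

### 1.3 Notations

Coefficients are complex. Links are framed and oriented, with components $1,\dots,L$. Graphs are (1,3)-valent, with cyclically ordered 3-valent vertices. The algebra $\mathcal B$ consists of series of graphs with legs labeled $X_1,\dots,X_L$, modulo AS and IHX. Its product is disjoint union, and it is completed by the number of vertices.

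A *function* is a series of graphs with labeled legs. A *vector* has one additional distinguished leg, and an *operator* has two. A 3-valent vertex is a bracket. Gluing distinguished legs gives the scalar product $(u,v)$, composition and the trace $\operatorname{Tr}$. By AS and IHX, the bracket is a Lie bracket, $\mathrm{ad}_u$ is skew, and $\operatorname{Tr}\mathrm{ad}_u=0$.

The derivative $\partial_vF$ with respect to a label $x$ is the sum of all ways of gluing the vector $v$ in place of one $x$-leg of $F$. We put $\operatorname{div}v=\operatorname{Tr}(w\mapsto\partial_wv)$. For a vector field with one component for each of several labels, these expressions are summed over the components. The Leibniz rule, the chain rule and cyclicity of the trace hold because both sides list the same gluings.

Let $\nabla^j_Y$ be the derivative with respect to $X_j$ in the direction $[Y,X_j]$. A function $F$ and a vector $\xi$ in the labels $X_j$ satisfy

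$$\sum_j\nabla^j_YF=0,\qquad \sum_j\nabla^j_Y\xi=[Y,\xi].\tag{1.1}$$

To see this, attach $Y$ to every half-edge in turn. The two terms on an edge cancel by AS, and the three terms at a vertex cancel by IHX.

We also use the usual *exponential formula* [A2, §2.1]: gluing two exponentials of connected series gives the exponential of the sum of connected gluings. If one extra connected vector takes part, this exponential is multiplied by the sum of the connected gluings containing it.

## 2. Kontsevich integral of a marked link

A *presentation* of a link $\mathcal L$ in a rational homology sphere $M$ is a Morse link $\mathcal L\cup\mathcal L'\subset\mathbb R^3$, with a mark on each component of $\mathcal L$, such that surgery on $\mathcal L'$ gives $(M,\mathcal L)$. Take its Kontsevich integral with $\mathcal L$ cut at the marks, apply the normalized Århus integral to $\mathcal L'$, and invert the Poincaré–Birkhoff–Witt map. This gives $Z\in\mathcal B$. One may also put several marks on a component, with one label for each arc.

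The Kontsevich integral of tangles is group-like, multiplicative under stacking and isotopy invariant [BN, LM]. Its Århus integral is group-like and invariant under Kirby moves ([A2]; see also [Mf, §5]). We use these standard facts, and the concatenation formula of [A2], in the following form.

**(K1)** For any number of marks, $Z$ is the exponential of a connected series.

**(K2)** $Z$ is unchanged by an isotopy supported in a horizontal slab without marks. It is also unchanged by a Kirby move in such a slab containing $\mathcal L'$.

**(K3)** Suppose that two marks cut the $j$-th component into arcs $p,q$, and let $G$ be the corresponding integral. Erasing one mark or the other gives

$$G\,\flat\,\exp\big(X_j,\log(e^pe^q)\big)\qquad\text{or}\qquad G\,\flat\,\exp\big(X_j,\log(e^qe^p)\big).\tag{2.1}$$

Here the logarithms are Lie series, hence vectors. The operation $\flat$ sums over all bijective gluings of the $p$- and $q$-legs on its left to the equally labeled legs on its right.

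Any two presentations of $(M,\mathcal L)$ are related by the moves of (K2) and by relocations of marks. Indeed, by Kirby calculus they differ by isotopies and Kirby moves. Split a generic isotopy into steps supported in slabs too thin to contain a component, and move the marks out of the slab before each step. Before a Kirby move, pull an arc of each component of $\mathcal L$ below the rest of the picture and put the marks there.

Finally, let $\sum b_{2n}z^{2n}=\frac12\log\frac{\sinh(z/2)}{z/2}$ and $\Omega(X)=\exp\big(-\sum_{n\ge1}b_{2n}\operatorname{Tr}\mathrm{ad}_X^{2n}\big)$. The *wheeled* integral is $Z^\Omega=\prod_j\Omega(\partial_{X_j})\,Z$. Here $\Omega(\partial_{X_j})$ glues all legs of $\Omega$ to some of the $X_j$-legs. The series $\log Z^\Omega$ is connected by the exponential formula.

## 3. Graph algebras with root and Cartan edges

### 3.1 Two types of edges

In the algebra $\mathcal B^{\rm C}$ every edge is either *root* or *Cartan*, and a root circle $\bigcirc$ without vertices is allowed. A *total* edge is the sum of the two types. The relations are AS, IHX with a total middle edge, and

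**(CC)** a graph vanishes if two Cartan half-edges meet at a vertex.

Gluing legs of different types gives zero. The labels $x,x_j,u,w$ are root, the labels $a,a_j$ are Cartan, and $X_j,Y$ are total. We map $\mathcal B$ to $\mathcal B^{\rm C}$ by making all edges total. Let $P$ be the operator consisting of a single root edge. For Cartan vectors $h,h'$, relation (CC) says that

$$[h,h']=0,\qquad P\,\mathrm{ad}_h=\mathrm{ad}_hP=\mathrm{ad}_h.\tag{3.1}$$

### 3.2 Denominators

Let $D$ be a graph whose legs are all root. For each oriented root edge $e$ take variables $a_1(e),\dots,a_L(e)$, which change sign when $e$ is reversed. Let $H_D$ be their power series ring, modulo the relations that the incoming $a_i(e)$ sum to zero at each vertex of valence at least 3. Let $K_D$ be the localization of $H_D$ at all elements

$$f(a_1(e),\dots,a_L(e)),\qquad 0\neq f\in\mathbb C[[a_1,\dots,a_L]].$$

This is the zero ring if the variables of some root edge vanish in $H_D$. We also put $K_D=0$ if (CC) applies to $D$. A homomorphism $H_D\to H_{D'}$ that sends the variables of each edge to those of an edge extends to $K_D\to K_{D'}$. This applies when root legs are glued and when a 4-valent vertex is resolved.

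The algebra $\mathcal{QD}$ is spanned by expressions $fD$ with $f\in K_D$, modulo isomorphisms, AS and IHX. In IHX the middle edge is total, and $f$ comes from the graph in which that edge is contracted. The *order* of $fD$ is the number of 3-valent vertices of $D$, and we complete by the order. We adjoin symbols $(a_i,a_j)$ and $\log f\cdot\bigcirc$ of order zero, where $\log(fe^g)=\log f+g$ if $g(0)=0$.

This is the target algebra of [R2, §3], written in coordinates. The $a_i(e)$ span $L$ copies of the graph cohomology used there. The graphs with $K_D=0$ are those killed by the Cartan-commutator relations of that paper.

### 3.3 Removing Cartan legs

Consider a graph of $\mathcal B^{\rm C}$, not killed by (CC), whose Cartan legs are all labeled by the $a_i$. We send it to $\mathcal{QD}$ by replacing each operator $\mathrm{ad}_{a_i}$ on a root edge $e$ with the factor $a_i(e)$. A component $(a_i,a_j)$ goes to the symbol of the same name.

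This map clearly respects AS and commutes with gluing of root legs. To check IHX, count the $a$-legs among its four outer edges.

- With none, we get IHX in $\mathcal{QD}$.
- With one, we get the vertex relation of $H_D$.
- With two, one term vanishes by (CC), and the others cancel because $H_D$ is commutative.
- With more, every term vanishes by (CC).

We apply this map without changing notation.

## 4. Gaussian integrals of graphs

### 4.1 Definition

Let $S\in\mathcal B^{\rm C}$ be a connected function of root labels $x=(x_1,\dots,x_n)$ and of $a=(a_1,\dots,a_L)$. In $\mathcal{QD}$ it splits as

$$S=C+\tfrac12(x,Qx)+V.$$

Here $C$ consists of circles and symbols $(a_i,a_j)$, and $V$ has positive order. The matrix $Q$ has entries in $\mathbb C[[a]]$ and satisfies $Q^*=Q$, where $Q^*(a)=Q(-a)^{\rm T}$. We call $S$ *non-degenerate* if $\delta=\det Q\neq0$.

In that case, let $\langle F\rangle$ be the sum over all pairings of the $x$-legs of $F$, where paired legs $x_i,x_j$ are joined by a root edge carrying $-(Q^{-1})_{ij}$. The gaussian integral of [R2] is $\int e^S dx=\exp\Gamma(S)$, where

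$$\Gamma(S)=C-\tfrac12\log\delta\cdot\bigcirc+\log\langle e^V\rangle.\tag{4.1}$$

Gluing preserves the order, so the last term is a finite sum in each order.

We write $S\sim S'$ if both are degenerate, or if both are non-degenerate and $\Gamma(S)=\Gamma(S')$. Replacing one label $x_i$ by $-x_i$ gives an equivalent function, since $\delta$ is unchanged and the signs cancel at each glued leg.

### 4.2 Deformation of the integrand

A family of series is *polynomial* in $t$ if its part with any given number of vertices is polynomial. A dot denotes $\partial_t$.

**Lemma 4.1.** *Let $S_t$ be a connected function and $\eta_t$ a connected root vector field in $\mathcal B^{\rm C}$, both polynomial in $t$. If*

$$\dot S=\operatorname{div}\eta+\partial_\eta S,\tag{4.2}$$

*then $S_0\sim S_1$.*

*Proof.* We first control the denominators. In $\mathcal{QD}$ the order zero part of $\eta$ is $Ax$, for a matrix $A$ over $\mathbb C[t][[a]]$. The two-legged part of (4.2) of order zero reads $\dot Q=A^*Q+QA$. Hence $\dot\delta=\tau\delta$ with $\tau=\operatorname{tr}(A+A^*)$.

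If $\delta$ vanishes identically, we are done. Otherwise its lowest homogeneous part $d$ in $a$ is a polynomial in $t$ with $\dot d=\tau|_{a=0}\,d$. Comparing degrees in $t$ gives $\tau|_{a=0}=0$. Therefore

$$\delta_t=\delta_0e^{g},\qquad g=\int_0^t\tau\,dt,\qquad e^{\pm g}\in\mathbb C[t][[a]].$$

So every $S_t$ is non-degenerate, and $\delta_0Q^{-1}$ has entries in $\mathbb C[t][[a]]$.

We may thus compute in the version of $\mathcal{QD}$ whose numerators are power series over $\mathbb C[t]$ and whose denominators do not depend on $t$. Differentiation, integration and evaluation in $t$ act on the numerators and preserve the relations. It is therefore enough to show that $\dot\Gamma=0$.

For a vector field $\zeta$ and a function $F$ we have

$$\langle(\zeta,Qx)\rangle=-\langle\operatorname{div}\zeta\rangle,\tag{4.3}$$

$$\tfrac12\langle(x,\dot Qx)F\rangle=-\tfrac12\operatorname{tr}(Q^{-1}\dot Q)\bigcirc\langle F\rangle+\partial_t\langle F\rangle-\langle\dot F\rangle.\tag{4.4}$$

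In (4.3) the displayed leg $x$ is paired with a leg of $\zeta$, and the resulting edge carries $-QQ^{-1}=-1$. In (4.4) the two displayed legs may be paired with each other, which gives the first term. Otherwise they are paired with two legs of $F$, in either order. The resulting edge carries $Q^{-1}\dot QQ^{-1}=\partial_t(-Q^{-1})$, which gives the remaining terms.

Now apply (4.4) with $F=e^V$, then (4.2), then (4.3) with $\zeta=\eta e^V$:

$$\dot\Gamma\,\langle e^V\rangle=\langle\dot S\,e^V\rangle=\big\langle\operatorname{div}(\eta e^V)+(\eta e^V,Qx)\big\rangle=0.$$

Since $\langle e^V\rangle$ is invertible, $\dot\Gamma=0$. ∎

## 5. Vector fields on a coadjoint orbit

For one root label $x$ and one Cartan label $a$, put

$$R=e^{\mathrm{ad}_x}a,\qquad E=\frac{1-e^{-\mathrm{ad}_x}}{\mathrm{ad}_x},\qquad J=PEP,\qquad \omega(x)=\operatorname{Tr}\log J.$$

On root vectors $J=1+O(x)$, so its inverse and logarithm are defined there by power series. The vector $R$ parametrizes the orbit of $a$, and $e^\omega$ is the integration measure of [R2, §5.1]. Transposition takes $J(x)$ to $J(-x)$, so $\omega$ is even.

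In a completed free associative algebra, $Ew=e^{-x}\partial_we^x$. This gives the standard identities

$$\partial_we^{\mathrm{ad}_x}=e^{\mathrm{ad}_x}\,\mathrm{ad}_{Ew},\qquad(\partial_wE)v=(\partial_vE)w+[Ev,Ew].\tag{5.1}$$

The second is the Maurer–Cartan equation. Both are identities of free Lie series, so they hold for graphs.

**Lemma 5.1.** *For $Y$ independent of $x$, the vector field $v_Y(x)=J^{-1}Pe^{-\mathrm{ad}_x}Y$ satisfies*

$$\partial_{v_Y}R=[Y,R],\qquad\operatorname{div}v_Y+\partial_{v_Y}\omega=0.$$

*Proof.* Write $v=v_Y$ and $U=e^{-\mathrm{ad}_x}Y$. Since $PEv=PU$, the vector $h=U-Ev$ is Cartan. By (5.1) and (3.1),

$$\partial_vR=e^{\mathrm{ad}_x}[Ev,a]=e^{\mathrm{ad}_x}[U,a]=[Y,R].$$

Next, differentiate $PEv=PU$ in a root direction $w$. The first identity of (5.1) gives $\partial_wU=[U,Ew]$. Using the second one for $(\partial_wE)v$, we find

$$J\,\partial_wv+(\partial_vJ)w=P[U-Ev,Ew]=[h,Jw].$$

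Apply $J^{-1}$ and take the trace in $w$. The left side gives $\operatorname{div}v+\partial_v\omega$. The right side gives $\operatorname{Tr}(J^{-1}\mathrm{ad}_hJ)=\operatorname{Tr}\mathrm{ad}_h=0$. ∎

## 6. The universal invariant

### 6.1 Independence of the choices

Let $R_j=e^{\mathrm{ad}_{x_j}}a_j$. For a connected series $W\in\mathcal B$ and $1\le k\le L$, define a function of the labels $x_j$, $j\ne k$, by

$$S^k(W)=W(R_1,\dots,R_L)\big|_{x_k=0}+\sum_{j\neq k}\omega(x_j).\tag{6.1}$$

Rozansky's unwheeled and wheeled U(1)-RCC invariants are $\exp\Gamma(S^k(W))$ for $W=\log Z$ and $W=\log Z^\Omega$, respectively.

**Theorem 6.1.** *Let $\mathcal L$ be a link in a rational homology sphere, and let $W$ be either $\log Z$ or $\log Z^\Omega$. If $S^k(W)$ is non-degenerate for one presentation and one $k$, then it is non-degenerate for all of them, and $\Gamma(S^k(W))$ depends neither on the presentation nor on $k$.*

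**Remark.** The series $\delta$ depends only on the trees of $W$, which wheeling does not change. It is the square root of the Hessian determinant of the $su(2)$ orbit integral. By [R1], it equals $a_1\cdots a_L\,\nabla_{\rm A}(\mathcal L;e^{a_1},\dots,e^{a_L})$ times an invertible power series, where $\nabla_{\rm A}$ is the Alexander–Conway function. So the hypothesis of the theorem means $\nabla_{\rm A}\not\equiv0$.

The theorem follows from two lemmas.

**Lemma 6.2.** *For every connected $W\in\mathcal B$ and all $k,l$, we have $S^k(W)\sim S^l(W)$.*

*Proof.* We may take $k=1$, $l=2$. In the labels $u,x_3,\dots,x_L$ consider

$$S_t=W\big(e^{t\,\mathrm{ad}_u}a_1,\;e^{(t-1)\mathrm{ad}_u}a_2,\;R_3,\dots,R_L\big)+\omega(u)+\sum_{j\ge3}\omega(x_j).\tag{6.2}$$

Then $S_1$ is $S^2(W)$ with $x_1=u$. Since $\omega$ is even, $S_0$ is $S^1(W)$ with $x_2=-u$.

Let $\eta$ have $u$-component zero and $x_j$-components $-v_u(x_j)$. By (1.1) and Lemma 5.1,

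$$\dot S=(\nabla^1_u+\nabla^2_u)W=-\sum_{j\ge3}\nabla^j_uW=\operatorname{div}\eta+\partial_\eta S.$$

Lemma 4.1 gives $S_0\sim S_1$. ∎

**Lemma 6.3.** *Let $W_0,W_1$ be the values of $\log Z$, or of $\log Z^\Omega$, for two presentations that differ only in the mark on the $j$-th component. Then $S^k(W_0)\sim S^k(W_1)$.*

*Proof.* Let $G$ be the integral with both marks, as in (K3). Put $\Lambda_t=e^{-t\,\mathrm{ad}_p}\log(e^pe^q)$, so that $\Lambda_1=\log(e^qe^p)$. Define $W_t$ by

$$e^{W_t}=G\,\flat\,F_t,\qquad F_t=\exp(X_j,\Lambda_t).\tag{6.3}$$

By (2.1), this path has the required endpoints in the unwheeled case.

In the wheeled case, wheel $G$ in the labels $X_i$, $i\neq j$, and wheel $F_t$ in $X_j$. The latter multiplies $F_t$ by $\Omega(\Lambda_t)$. This factor is the exponential of a connected series. It has no $X_j$-legs, and by (1.1) it does not depend on $t$. Hence the rest of the proof covers both cases.

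The gluing in (6.3) preserves the number of vertices of each graph of $G$, so $W_t$ is polynomial in $t$. By (K1) and the exponential formula, $W_t$ is connected, and $G\,\flat\,(pF_t)=\xi_te^{W_t}$ for a connected vector $\xi_t$, also polynomial in $t$.

For a vector $\Xi$ put $\operatorname{dvd}\Xi=\operatorname{Tr}(Y\mapsto\nabla^j_Y\Xi)$. Since $\partial_t(X_j,\Lambda_t)=([p,X_j],\Lambda_t)$, we have $\dot F=\nabla^j_pF=\operatorname{dvd}(pF)$. The series $G$ has no $X_j$-legs, so gluing it commutes with $\operatorname{dvd}$. Hence $\partial_te^W=\operatorname{dvd}(\xi e^W)$, that is,

$$\dot W=\operatorname{dvd}\xi+\nabla^j_\xi W.\tag{6.4}$$

If $L=1$, then (1.1) gives $\nabla^j_\xi W=0$ and $\operatorname{dvd}\xi=-\operatorname{Tr}\mathrm{ad}_\xi=0$, so $W_0=W_1$.

If $L\ge2$, then Lemma 6.2 lets us assume $k\neq j$. Put $S_t=S^k(W_t)$, and substitute $X_i=R_i$, $x_k=0$ in $\xi$ and in (6.4). Let $\eta$ have $x_j$-component $v_\xi(x_j)$ and no others. Lemma 5.1 and cyclicity of the trace give

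$$\partial_\eta S=\nabla^j_\xi W+\partial_\eta\omega(x_j),$$

$$\begin{aligned}\operatorname{div}\eta&=(\operatorname{div}v_Y)\big|_{Y=\xi}+\operatorname{Tr}(w\mapsto v_{\partial_w\xi})\\&=-\partial_\eta\omega(x_j)+\operatorname{Tr}(Y\mapsto\partial_{v_Y}\xi)\\&=-\partial_\eta\omega(x_j)+\operatorname{dvd}\xi.\end{aligned}$$

By (6.4) the sum of these two expressions is $\dot S$, so Lemma 4.1 applies. ∎

*Proof of Theorem 6.1.* Lemma 6.2 removes the dependence on $k$. By Section 2, any two presentations are related by the moves of (K2), which do not change $W$, and by relocations of marks, which are covered by Lemma 6.3. ∎

### 6.2 Relation to the Lie algebra based invariants

Let $\mathfrak g=\mathfrak h\oplus\mathfrak r$ be a complex simple Lie algebra with an invariant scalar product, split into a Cartan subalgebra and the sum of the root spaces. Let $N$ be the number of positive roots, $\rho$ their half-sum, and $d_{\mathfrak g}(a)=\prod_{\lambda>0}(\lambda,a)$. We now regard the $a_j$ as variables in $\mathfrak h$.

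Let $T$ be the weight system of $\mathfrak g$, with root and Cartan edges projected to $\mathfrak r$ and $\mathfrak h$, and with each graph multiplied by $\hbar^{\#\text{edges}-\#\text{vertices}}$. The exponent is $0$ for $\bigcirc$ and $-1$ for $(a_i,a_j)$.

The $\mathfrak g$-based invariant $I_{\mathfrak g}$ is defined in [R2, §2] as the stationary phase expansion at $X_j=a_j$ of

$$\hbar^{-LN}\,\frac{d_{\mathfrak g}(a_k)}{d_{\mathfrak g}(\rho)}\int\exp\big(T\log Z^\Omega\big)\Big|_{X_k=a_k}\prod_{j\ne k}dX_j.\tag{6.5}$$

Here $dX_j$ is the invariant measure on the orbit of $a_j$ whose density in the coordinates $X_j=R_j$ is $(-2\pi)^{-N}d_{\mathfrak g}(a_j)$ at $x_j=0$.

To apply $T$ to $fD\in\mathcal{QD}$, decompose each root edge $e$ into root spaces $\lambda_e$. Only assignments that conserve roots at the vertices contribute. Weight each of them by $f$ evaluated at $a_i(e)=(\lambda_e,a_i)$. No denominator becomes zero, because $\lambda_e\neq0$. This rule respects IHX by the Jacobi identity, and it agrees with the removal of Cartan legs in Section 3.3.

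**Theorem 6.4.** *Under the hypothesis of Theorem 6.1,*

$$I_{\mathfrak g}=\hbar^{-N}\,\frac{\prod_{j=1}^Ld_{\mathfrak g}(a_j)}{d_{\mathfrak g}(\rho)}\;\exp T\,\Gamma\big(S^k(\log Z^\Omega)\big).$$

*In particular, $I_{\mathfrak g}$ is a topological invariant.*

*Proof.* By Lemma 5.1 the density $e^{T\omega}$ is invariant. An invariant density on an orbit is determined by its value at one point, so $dX_j=(-2\pi)^{-N}d_{\mathfrak g}(a_j)\,e^{T\omega(x_j)}dx_j$. It remains to expand $\int e^{TS}dx$ over $\mathfrak r^{L-1}$, where $S=S^k(\log Z^\Omega)$.

The $\hbar^{-1}$ part of $TV$ comes from trees with at least three legs. Thus $x=0$ is stationary, and the Hessian acts on the root spaces of $\lambda$ by the matrix $Q_\lambda=Q((\lambda,a_1),\dots,(\lambda,a_L))$. Since $\det Q_{-\lambda}=\det Q_\lambda$, the gaussian factor is

$$(-2\pi\hbar)^{(L-1)N}\prod_{\lambda>0}(\det Q_\lambda)^{-1}=(-2\pi\hbar)^{(L-1)N}\exp T\big(-\tfrac12\log\delta\cdot\bigcirc\big).$$

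The remaining factor is $e^{TC}$ times the Wick contraction of $e^{TV}$ with propagators $-\hbar Q_\lambda^{-1}$. Gluing two legs raises the exponent of $\hbar$ by one, so this contraction equals $T\langle e^V\rangle$. By (4.1),

$$\int e^{TS}dx=(-2\pi\hbar)^{(L-1)N}\exp T\,\Gamma(S).$$

Substituting this into (6.5) proves the formula. ∎
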